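\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[]{The smoothest average in Euclidean space: \\ box, sphere and Klein--Gordon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the smoothest way to average functions on $\R^d$ at a given scale, in every dimension, when smoothness is measured by the gradient or by the Laplacian and the scale by a moment of order $\alpha\geq 2$. We also prove the sharp uncertainty principle
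$$\|\xi^2\,\widehat u\|_{L^\infty(\R)}\cdot\|x^2u\|_{L^1(\R)}\geq \frac{2}{\pi}\,\|u\|_{L^1(\R)}^2$$
for all $u\in L^1(\R)$. Up to scaling, the only extremizer is the compactly supported function whose Fourier transform is $-\pi\xi^{-2}\cos\sqrt{\xi^2+\pi^2/4}$. If $\widehat u\geq 0$, then the sharp constant is $2/3$ and the triangle function is the only extremizer, which answers a question of Kravitz and Steinerberger. Finally, we settle Steinerberger's conjecture that the box kernel is optimal for the first derivative: it is true for nonnegative kernels exactly when $\alpha\geq2$, and it is false for every $\alpha$ once sign changes are allowed.
\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{Averaging at a fixed scale}
A photograph is blurred to remove grain, and a temperature record is averaged to expose its trend. In both cases a function $f$ on $\R^d$ is replaced by $f*\mu$, where $\mu$ is a probability measure. Spreading $\mu$ out makes the result smoother but less local, so two kernels can be compared fairly only after their scale has been fixed, for instance by prescribing a moment. Scale-space theory selects the Gaussian by means of a list of axioms (see \cite{linde}). Steinerberger \cite{steini} proposed to ask instead that the average oscillate as little as possible.

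\begin{question}
Among all probability measures $\mu$ on $\R^d$ with a given moment, which one minimizes the worst-case size of $\nabla(f*\mu)$? Which one does so for $\Delta(f*\mu)$?
\end{question}

\noindent For a finite complex measure or an integrable function, write
$$\widehat\mu(\xi)=\int e^{-ix\cdot\xi}\,d\mu(x),\qquad M_\beta(\mu)=\sup_{\xi}|\xi|^\beta|\widehat\mu(\xi)|,\qquad m_\alpha(\mu)=\int|x|^\alpha\,d|\mu|(x).$$
By the Plancherel Identity, $M_1(\mu)$ and $M_2(\mu)$ are the norms on $L^2(\R^d)$ of the operators $f\mapsto\nabla(f*\mu)$ and $f\mapsto\Delta(f*\mu)$. The Question therefore asks for the minimizers of
$$Q_{\alpha,\beta}(\mu)=\frac{M_\beta(\mu)\,m_\alpha(\mu)^{\beta/\alpha}}{m_0(\mu)^{1+\beta/\alpha}},$$
a quantity that is unchanged by dilation and by multiplication with scalars.

Steinerberger \cite{steini} proved that $Q_{\alpha,\beta}$ has a positive lower bound on $L^1(\R^d)\setminus\{0\}$ whenever $\alpha>0$ and $\beta>d/2$. For $d=\beta=1$ and $\alpha\in\{2,\dots,6\}$, he showed that the box $B=\frac12\one_{[-1,1]}$ is stable to first order under smooth even perturbations on the same interval. He asked whether it is a global extremizer for $\alpha\geq2$, and what happens for other $\beta$ and in higher dimensions. Kravitz and Steinerberger \cite{ks} obtained a similar local result for the triangle function, with $\alpha=\beta=2$ and $\widehat u\geq0$, and left the global problem open. They also introduced a version of the Question on $\Z$, in which the support is fixed instead of a moment, and solved its first cases. Further cases are due to Richardson \cite{rich} and to Gait\'an, Garz\'on and Madrid \cite{ggm}. For the original problem on $\R^d$, we know of no parameters for which the sharp constant had been determined.

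\subsection{Two sharp uncertainty principles}
With $J_\ell$ denoting the Bessel functions, define
\begin{equation}\label{eq:K}
K(x)=\frac\pi2\sum_{\ell=1}^\infty\frac{(\pi/4)^\ell J_\ell(\pi/2)}{\ell!\,(2\ell-1)}\,(1-x^{2\ell})\qquad(|x|\leq1),
\end{equation}
and $K(x)=0$ for $|x|>1$. We will see that $K$ is a probability density with
\begin{equation}\label{eq:Khat}
\widehat K(\xi)=-\frac{\pi\cos\sqrt{\xi^2+\pi^2/4}}{\xi^2}.
\end{equation}
The cosine is the symbol of a Klein--Gordon propagator, so we call $K$ the \emph{Klein--Gordon kernel}. It is close to a parabola: $K(x)\approx0.70(1-x^2)+0.04(1-x^4)$.

\begin{theorem}\label{thm:main}
Every nonzero complex-valued $u\in L^1(\R)$ satisfies
$$\|\xi^2\,\widehat u\|_{L^\infty}\cdot\|x^2u\|_{L^1}\geq\frac2\pi\,\|u\|_{L^1}^2,$$
with equality if and only if $u(x)=cK(\lambda x)$ for some $c\in\mathbb C$ and $\lambda>0$.
\end{theorem}

\noindent This is the sharp form of Steinerberger's inequality for $d=1$ and $\alpha=\beta=2$. The function \eqref{eq:Khat} is the scaling limit of Richardson's extremal polynomials \cite{rich}. His problem, however, prescribes the support and the sum of the kernel. In Theorem~\ref{thm:main} the support is free, and the right-hand side contains $\int|u|$ in place of $|\int u|$. The next result answers the question from \cite{ks}.

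\begin{theorem}\label{thm:triangle}
Every nonzero $u\in L^1(\R)$ with $\widehat u\geq0$ satisfies
$$\|\xi^2\,\widehat u\|_{L^\infty}\cdot\|x^2u\|_{L^1}\geq\frac23\,\|u\|_{L^1}^2,$$
with equality if and only if $u(x)=c\max\{1-\lambda|x|,0\}$ for some $c,\lambda>0$.
\end{theorem}

\subsection{The smoothest average in every dimension}
We now answer the Question. The competitors are arbitrary probability measures, with no assumption of symmetry, support or regularity. Let $\sigma_d$ be the normalized surface measure on the unit sphere of $\R^d$.

\begin{theorem}\label{thm:gradient}
Let $\alpha\geq2$. Up to dilation, the unique probability measure on $\R^d$ that minimizes $Q_{\alpha,1}$ is
$$B\quad(d=1),\qquad\frac{\one_{\{|x|<1\}}}{2\pi\sqrt{1-|x|^2}}\quad(d=2),\qquad\sigma_d\quad(d\geq3).$$
In particular, $M_1(\mu)^2\,m_2(\mu)\geq d/3$ is a sharp inequality for $d\leq3$.
\end{theorem}

\begin{theorem}\label{thm:laplacian}
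Let $\alpha\geq2$. Up to dilation, the unique probability measure on $\R^d$ that minimizes $Q_{\alpha,2}$ is the one with Fourier transform $\widehat K(|\xi|)$ if $d\leq4$, and it is $\sigma_d$ if $d\geq5$. In particular, $M_2(\mu)\,m_2(\mu)\geq2d/\pi$ is a sharp inequality for $d\leq4$.
\end{theorem}

\noindent The appearance of the sphere is not special to these two operators.

\begin{theorem}\label{thm:sphere}
Let $\alpha\geq2$, $d\geq3$ and $0<\beta\leq(d-1)/2$. Up to dilation, $\sigma_d$ is the unique probability measure on $\R^d$ that minimizes $Q_{\alpha,\beta}$.
\end{theorem}

\noindent Convolving with a narrow bump shows that the infimum over densities is the same as the infimum over measures. So when the sphere is optimal, there is no optimal density.

Theorem~\ref{thm:gradient} confirms Steinerberger's conjecture for averaging kernels. In view of Theorem~\ref{thm:main}, one might expect the box to remain optimal in all of $L^1(\R)$, which is the setting in which the conjecture was posed. It does not, and the condition $\alpha\geq 2$ cannot be relaxed either.

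\begin{theorem}\label{thm:counter}
Let $d=1$.
\begin{enumerate}[(i)]
\item For every $\alpha>0$, there are real even functions $u\in C_c^\infty(\R)$, arbitrarily close to $B$ in $L^1$, with $Q_{\alpha,1}(u)<Q_{\alpha,1}(B)$.
\item For $0<\alpha<2$, some probability density $u$ on $[-1,1]$ has $Q_{\alpha,1}(u)<Q_{\alpha,1}(B)$.
\end{enumerate}
\end{theorem}

\subsection{Nonharmonic Fourier series as certificates}
Our lower bounds use duality, in the manner of linear programming bounds such as \cite{cohn}. We bound $A-|x|^\alpha$ from above by a trigonometric series whose frequencies are the points where the candidate kernel saturates the Fourier constraint. For the box and the triangle, the Fourier coefficients involved already occur in the local arguments of \cite{steini,ks}. Their signs for the box belong to a circle of results going back to P\'olya \cite{polya} (see also \cite{cho}), and we claim no novelty for them.

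For $K$, the frequencies do not form a progression. They are the zeros
$$\xi_n=\sgn(n)\,\pi\sqrt{n^2-1/4}\qquad(n\in\Z\setminus\{0\})$$
of the Fourier transform of
$$k(x)=J_0\Big(\frac\pi2\sqrt{1-x^2}\Big)\one_{[-1,1]}(x).$$
Moreover, in Theorem~\ref{thm:main} the series must depend on the phase of $u$. The following substitute for Parseval's identity lets us control that dependence. We derive it from the conservation of energy and momentum for the Klein--Gordon equation.

\begin{proposition}\label{prop:energy}
Every $f\in L^2(-1,1)$ with $\int fk=0$ has a unique expansion $f=\sum_{n\neq0}f_ne^{i\xi_nx}$ with square-summable coefficients, and
$$\sum_{n\neq0}\Big(1-\frac1{4n^2}\Big)|f_n|^2\leq\frac12\int_{-1}^1|f|^2\,dx.$$
\end{proposition}

\subsection{A discrete analogue}
Kravitz and Steinerberger asked for direct links between the continuous and the discrete problems. One such link is that their two discrete extremizers remain optimal when the variance is fixed instead of the support. In the next statement, $\nabla f(\ell)=f(\ell+1)-f(\ell)$ and $\Delta=\nabla^2$.

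\begin{corollary}\label{cor:discrete}
Let $u:\Z\to[0,\infty)$ have sum $1$ and finite variance $v$. Then
$$\sup_{0\neq f\in\ell^2(\Z)}\frac{\|\nabla(f*u)\|_{\ell^2}}{\|f\|_{\ell^2}}\geq\frac{2}{\sqrt{12v+1}},$$
with equality if and only if $u$ is uniform on a set of consecutive integers. If also $\widehat u\geq0$, then
$$\sup_{0\neq f\in\ell^2(\Z)}\frac{\|\Delta(f*u)\|_{\ell^2}}{\|f\|_{\ell^2}}\geq\frac{4}{6v+1},$$
with equality if and only if $u(\ell)=\max\{n-|\ell|,0\}/n^2$ for some integer $n\geq1$.
\end{corollary}

\subsection{Open problems}
Theorem~\ref{thm:counter} rules out the box in two situations without saying what replaces it. We do not know the sharp constant in either of them. Theorem~\ref{thm:sphere} leaves finitely many dimensions untreated for each order $\beta$, and we have dealt with these only for $\beta=1$ and $\beta=2$. It would also be good to know whether Theorem~\ref{thm:main} extends to moments of order $\alpha>2$.

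\section{Proofs}
Section~\ref{sec:kg} collects the properties of $K$ and proves Proposition~\ref{prop:energy}. We treat averages on the line in Section~\ref{sec:line}, and we deduce Theorems~\ref{thm:gradient}--\ref{thm:sphere} in Section~\ref{sec:higher}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:signed}, Theorem~\ref{thm:triangle} and Corollary~\ref{cor:discrete} in Section~\ref{sec:triangle}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}. All lower bounds are proved for competitors with finite $M_\beta$ and $m_\alpha$, since otherwise $Q_{\alpha,\beta}=\infty$. Standard facts about Bessel functions can be found in \cite{watson}.

\subsection{The Klein--Gordon kernel}\label{sec:kg}
Put $a=\pi/2$, $\omega=\sqrt{\xi^2+a^2}$ and $\omega_n=\pi|n|$, so that $\omega_n^2=\xi_n^2+a^2$. We use two classical identities. The first \cite[6.677.6]{gr} is
\begin{equation}\label{eq:sonine}
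\int_{-t}^tJ_0\big(a\sqrt{t^2-y^2}\big)e^{-i\xi y}\,dy=\frac{2\sin(\omega t)}{\omega}.
\end{equation}
Thus $\widehat k=2\sin(\omega)/\omega$. The complex zeros of $\widehat k$ are exactly the $\xi_n$, and
\begin{equation}\label{eq:kfacts}
\widehat k\,'(\xi_n)=\frac{2(-1)^n\xi_n}{\omega_n^2},\qquad\int k=\frac4\pi,\qquad\int x^2k=\frac{16}{\pi^3}.
\end{equation}
The second is Lommel's expansion \cite[\S5.22]{watson}, which gives
$$k(y)=\sum_{\ell\geq0}k_\ell\,y^{2\ell}\quad(|y|\leq1),\qquad k_\ell=\frac{(\pi/4)^\ell J_\ell(\pi/2)}{\ell!}>0.$$
Here $k_0=0.4720\ldots$ and $k_1=0.4451\ldots$, while $k(1)=1$ and $k'(1)=\pi^2/8$. (Derivatives of $k$ are always taken inside $[-1,1]$.) Since the coefficients are positive, for $|y|\leq 1$ we have
\begin{equation}\label{eq:kbounds}
0.47+0.44y^2\leq k(y)\leq0.48+0.52y^2,\qquad|k'(y)|\leq1.24|y|.
\end{equation}

Let $g(y)=k'(y)/y>0$. Differentiating \eqref{eq:sonine} at $t=1$ gives
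$$2\cos\xi-\int_{-1}^1g(y)e^{-i\xi y}\,dy=2\cos\omega,$$
and setting $\xi=0$ gives $\int_0^1g=1$. Termwise integration shows that \eqref{eq:K} is the same as
$$K(x)=\frac\pi2\int_{|x|}^1\int_0^yg(z)\,dz\,dy\qquad(|x|\leq1).$$
Hence $K''=\frac\pi2(\delta_1+\delta_{-1}-g\one_{[-1,1]})$ as a distribution, which proves \eqref{eq:Khat}. Since $\widehat K(\xi)=1-\xi^2/\pi^2+\mathcal O(\xi^4)$, we obtain
\begin{equation}\label{eq:Kfacts}
m_0(K)=1,\qquad m_2(K)=\frac2{\pi^2},\qquad M_2(K)=\pi,\qquad\widehat K(\xi_n)=\frac{(-1)^{n-1}\pi}{\xi_n^2}.
\end{equation}
The first term of \eqref{eq:K} and the identity $\int_0^1g=1$ yield
\begin{equation}\label{eq:Kbounds}
0.69(1-x^2)\leq K(x)\leq\frac\pi2(1-|x|)\qquad(|x|\leq1).
\end{equation}
We will also need the sum
\begin{equation}\label{eq:sum}
\sum_{n\neq0}\frac{\omega_n^2}{\xi_n^4}=\frac2{\pi^2}\sum_{n\geq1}\Big(\frac1{2n-1}+\frac1{2n+1}\Big)^2=\frac12.
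\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
First let $f=\sum f_ne^{i\xi_nx}$ be a finite sum, and set
$$\Psi(x,t)=\sum f_ne^{i\xi_nx}\,\frac{\sin(\omega_nt)}{\omega_n}.$$
Then $\Psi_{tt}=\Psi_{xx}-a^2\Psi$, with $\Psi(x,0)=0$ and $\Psi_t(x,0)=f(x)$. The quantities $E=|\Psi_t|^2+|\Psi_x|^2$ and $P=2\re(\Psi_t\overline{\Psi_x})$ satisfy
$$\partial_t(E+a^2|\Psi|^2)=\partial_xP,\qquad\partial_x(E-a^2|\Psi|^2)=\partial_tP.$$
Integrating the first identity over the triangle $0\leq t\leq1-|x|$ gives
$$\int_{-1}^1|f|^2\,dx=\sum_\pm\int_0^1(E\mp P+a^2|\Psi|^2)\big(\pm(1-t),t\big)\,dt.$$
Integrating the second over the right or left half of the triangle, and using $P(x,0)=0$, gives
$$\int_0^1(E-a^2|\Psi|^2)(0,t)\,dt=\int_0^1(E\mp P-a^2|\Psi|^2)\big(\pm(1-t),t\big)\,dt$$
for each choice of sign. So the last left-hand side is at most $\frac12\int_{-1}^1|f|^2$. By the orthogonality of the sines and of the cosines on $[0,1]$, it equals
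$$\frac12\sum_{n\geq1}\frac{\xi_n^2}{\omega_n^2}\big(|f_n+f_{-n}|^2+|f_n-f_{-n}|^2\big)=\sum_{n\neq0}\Big(1-\frac1{4n^2}\Big)|f_n|^2.$$
This proves the inequality for finite sums.

The $\xi_n$ are uniformly separated, so Ingham's direct inequality \cite{ingham} gives
\begin{equation}\label{eq:ingham}
\int_t^{t+1}\Big|\sum f_ne^{i\xi_nx}\Big|^2dx\leq C\sum|f_n|^2\qquad(t\in\R)
\end{equation}
with an absolute constant $C$. Therefore the exponentials form a Riesz basis of their closed span in $L^2(-1,1)$, and the inequality extends to that span.

It remains to show that the orthogonal complement of the span is $\mathbb Ck$. It contains $k$. If $F$ lies in it, then $\widehat F/\widehat k$ is entire. On the circles $|\xi|=(N+\frac12)\pi$ with $N$ large, we have $|\widehat F|\lesssim e^{|\im\xi|}$ and $|\widehat k|\gtrsim e^{|\im\xi|}/|\xi|$. So $\widehat F/\widehat k$ is a polynomial of degree at most $1$. It is constant, because $\widehat F\in L^2(\R)$ and $\xi\widehat k\notin L^2(\R)$.
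\end{proof}

By \eqref{eq:ingham}, the series in Proposition~\ref{prop:energy} converges in $L^2$ on unit intervals, uniformly in their position. We use it to extend $f$ to $\R$. The extension satisfies
\begin{equation}\label{eq:delay}
f(t+1)=f(t-1)+\int_{-1}^1k'(y)f(t+y)\,dy\qquad\text{for almost every }t.
\end{equation}
Indeed, for $f(x)=e^{i\xi_nx}$ this follows from $\widehat k(\xi_n)=0$ by an integration by parts.

\subsection{Averages on the line}\label{sec:line}
Fix $\alpha\geq2$ and let $h(x)=|x|^\alpha$. Since $h''$ is nonnegative and nondecreasing on $(0,\infty)$, there is a nonzero positive measure $\kappa$ on $[0,1]$ with $h''(x)=\kappa([0,x])$ for $0<x\leq1$. For $\alpha=2$ we have $\kappa=2\delta_0$.

\begin{lemma}\label{lem:dual}
Let $A=\int hk/\int k$. There is a series $\phi(x)=\sum_{n\neq0}c_ne^{i\xi_nx}$, with $c_{-n}=c_n$, $(-1)^{n-1}c_n>0$ and $\sum|c_n|\leq\alpha$, such that
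$$\phi=A-h\ \text{ on }[-1,1],\qquad\phi>A-h\ \text{ elsewhere}.$$
If $\alpha=2$, then moreover
\begin{equation}\label{eq:alpha2}
A=\frac4{\pi^2},\qquad|c_n|=\frac{4\omega_n^2}{\pi\xi_n^4},\qquad\sum|c_n|=\frac2\pi,\qquad|\phi(x)|<x^2-A\ \text{ for }|x|>1.
\end{equation}
\end{lemma}

\begin{proof}
The function $f=A-h$ is orthogonal to $k$. Let $\phi=\sum c_ne^{i\xi_nx}$ be its expansion from Proposition~\ref{prop:energy}. Uniqueness gives $c_{-n}=c_n$. To compute $c_n$ for $n\geq1$, consider the bounded functional
$$\Lambda_n(F)=\int_0^1k(y)\int_0^yF(x)\,\frac{\sin(\xi_n(y-x))}{\xi_n}\,dx\,dy.$$
For $F(x)=\cos(\eta x)$, the inner integral is $(\cos\eta y-\cos\xi_ny)/(\xi_n^2-\eta^2)$, so
$$\Lambda_n(F)=\frac{\widehat k(\eta)}{2(\xi_n^2-\eta^2)}.$$
With \eqref{eq:kfacts}, this gives $\Lambda_n(f)=(-1)^{n-1}c_n/\omega_n^2$. On the other hand, repeated integration by parts shows that the inner integral for $F=f$ equals
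$$\frac{f(y)-f(0)\cos\xi_ny}{\xi_n^2}+\frac1{\xi_n^4}\int_{[0,y]}\big(1-\cos(\xi_n(y-t))\big)\,d\kappa(t).$$
The first term is orthogonal to $k$ on $[0,1]$. Therefore
\begin{equation}\label{eq:cn}
(-1)^{n-1}c_n=\frac{\omega_n^2}{\xi_n^4}\int_0^1k(y)\int_{[0,y]}\big(1-\cos(\xi_n(y-t))\big)\,d\kappa(t)\,dy>0.
\end{equation}
Since $k\leq1$, the double integral is at most $2\int_0^1h''=2\alpha$. So $\sum|c_n|\leq\alpha$ by \eqref{eq:sum}. In particular, $\phi$ is continuous.

The even function $\psi=\phi+h-A$ vanishes on $[-1,1]$. For $|x|\geq2$ we have $\psi(x)\geq2^\alpha-1-\alpha>0$, because $A<1$. For $0<t\leq1$, applying \eqref{eq:delay} to $\phi$ and integrating by parts gives
\begin{equation}\label{eq:volterra}
\psi(1+t)=R(t)+\int_0^tk'(1+z-t)\,\psi(1+z)\,dz,\qquad R(t)=\int k(y)h'(t+y)\,dy.
\end{equation}
We have $R(t)>0$, since $k$ is even and $h'$ is odd and strictly increasing. The kernel of this Volterra equation is bounded and nonnegative, so its Neumann series shows that $\psi>0$ on $(1,2]$.

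Now let $\alpha=2$. The first three claims in \eqref{eq:alpha2} follow from \eqref{eq:kfacts}, \eqref{eq:cn} and \eqref{eq:sum}. For $|x|\geq9/8$ we have $|\phi(x)|\leq2/\pi<x^2-A$. Next, $R(t)=8t/\pi$, so \eqref{eq:volterra} and \eqref{eq:kbounds} give
$$\max_{[1,9/8]}\psi\leq\frac{1/\pi}{1-1.24/8}<0.38<1-A.$$
Thus $A-x^2<\phi(x)<0$ for $1<|x|\leq9/8$.
\end{proof}

\begin{proposition}\label{prop:line}
Let $\mu$ be a probability measure on $\R$, and let $\alpha\geq2$.
\begin{enumerate}[(i)]
\item If $M_2(\mu)\leq\pi$, then $m_\alpha(\mu)\geq m_\alpha(K)$, with equality only for $\mu=K$.
\item If $M_1(\mu)\leq1$, then $m_\alpha(\mu)\geq m_\alpha(B)$, with equality only for $\mu=B$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $\widehat\mu\in L^2$, so $\mu$ has a density in $L^2$.

(i) Lemma~\ref{lem:dual} and \eqref{eq:Kfacts} give
\begin{equation}\label{eq:chain}
A-m_\alpha(\mu)\leq\int\phi\,d\mu=\sum c_n\widehat\mu(-\xi_n)\leq\sum\frac{\pi|c_n|}{\xi_n^2}=\int\phi K=A-m_\alpha(K).
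\end{equation}
If equality holds, then $\mu$ is supported on $[-1,1]$ and $\widehat\mu(\xi_n)=\widehat K(\xi_n)$ for all $n$. By Proposition~\ref{prop:energy}, $\mu-K$ is a multiple of $k$. Comparing masses shows that $\mu=K$.

(ii) Let $\phi$ now be the function that equals $1-h$ on $[-1,1]$ and satisfies $\phi(x+2)=-\phi(x)$. With $\eta_n=(n-\frac12)\pi$, we have $\phi=\sum_{n\geq1}b_n\cos(\eta_nx)$, where
$$b_n=\int_{-1}^1(1-h(x))\cos(\eta_nx)\,dx=\frac2{\eta_n^3}\int_{[0,1]}(\sin\eta_n-\sin\eta_nt)\,d\kappa(t).$$
So the series converges absolutely, and $b_n$ has the strict sign of $\widehat B(\eta_n)=(-1)^{n-1}/\eta_n$. For $1<x\leq3$, strict convexity gives $\phi(x)-(1-h(x))=h(x)+h(2-x)-2>0$. For $x>3$, we have $\phi(x)\geq-1>1-h(x)$. Hence
$$1-m_\alpha(\mu)\leq\int\phi\,d\mu\leq\sum_{n\geq1}\frac{|b_n|}{\eta_n}=\int\phi B=1-m_\alpha(B).$$
If equality holds, then $\mu$ is supported on $[-1,1]$ and has the same coefficients as $B$ in the orthogonal basis $e^{\pm i\eta_nx}$ of $L^2(-1,1)$.
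\end{proof}

\subsection{From the line to higher dimensions}\label{sec:higher}
We begin with the sphere, for which a single frequency radius suffices.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $\nu=d/2-1\geq1/2$ and $\mathcal J_\nu(t)=\Gamma(\nu+1)(2/t)^\nu J_\nu(t)$, so that $\widehat{\sigma_d}(\xi)=\mathcal J_\nu(|\xi|)$. Let $z_\nu$ be the first positive zero of $J_\nu$, and recall that it increases with $\nu$.

The function $y=\sqrt t\,J_\nu(t)$ solves $y''+py=0$, where $p=1-(\nu^2-\frac14)/t^2$ is nondecreasing. Let $t_1<z_\nu$ be the first local maximum of $y$. Then $p(t_1)>0$, since otherwise $y$ would be convex on $(0,t_1]$. On $[t_1,\infty)$ the function $y^2+(y')^2/p$ is nonincreasing (this is Sonine's argument), so $|y|\leq y(t_1)$ there. Since $\beta\leq\nu+\frac12$, it follows that
$$M_\beta(\sigma_d)=t_0^\beta\mathcal J_\nu(t_0)\qquad\text{for some }t_0\in(0,z_\nu).$$

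Put $G(s)=\mathcal J_\nu(\sqrt s)$. Its first and second derivatives are positive multiples of $-\mathcal J_{\nu+1}(\sqrt s)$ and $\mathcal J_{\nu+2}(\sqrt s)$. So $G$ is strictly decreasing and strictly convex on $[0,z_{\nu+1}^2]$. Bessel's equation shows that $\mathcal J_\nu^2+(\mathcal J_\nu')^2$ decreases, so the negative value $G(z_{\nu+1}^2)$ is the minimum of $G$ on $[0,\infty)$. Consequently, on all of $[0,\infty)$ the graph of $G$ lies above its tangent at $t_0^2$, and it touches the tangent only there.

Dilate $\mu$ so that $m_\alpha(\mu)=1$. Then $m_2(\mu)\leq1$, and
$$t_0^{-\beta}M_\beta(\mu)\geq\int\widehat\mu(t_0\theta)\,d\sigma_d(\theta)=\int G(t_0^2|x|^2)\,d\mu\geq G(t_0^2)+t_0^2G'(t_0^2)\big(m_2(\mu)-1\big)\geq\mathcal J_\nu(t_0).$$
This is the required inequality. If equality holds, then $\mu$ is carried by the unit sphere and $\widehat\mu$ is constant on $\{|\xi|=t_0\}$. For a spherical harmonic $Y$ of degree $\ell\geq1$, the Funk--Hecke formula says that $\int\widehat\mu(t_0\theta)Y(\theta)\,d\sigma_d(\theta)$ is a nonzero multiple of $J_{\nu+\ell}(t_0)\int Y\,d\mu$. Since $t_0<z_{\nu+\ell}$, we get $\int Y\,d\mu=0$ for all such $Y$. Hence $\mu=\sigma_d$.
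\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gradient} and~\ref{thm:laplacian}]
Theorem~\ref{thm:sphere} covers $d\geq2\beta+1$. For the remaining dimensions, let $L=B$ if $\beta=1$ and $L=K$ if $\beta=2$. We claim that $\widehat L(|\xi|)$ is the Fourier transform of a probability measure $\mu_*$ on $\R^d$. For $\beta=1$, we take the projection of $\sigma_3$ to $\R^d$, which gives the measures listed in Theorem~\ref{thm:gradient}. For $\beta=2$, it suffices by projection to treat $d=4$. Set
$$q(r)=-\frac{K'(r)}{2\pi r}=\frac1{4r}\int_0^rg(z)\,dz\qquad(0<r\leq1).$$
The radial function $q$ on the unit ball of $\R^3$ has one-dimensional marginal $K$. It is an even power series with positive coefficients, so $0\leq q'(r)\leq q'(1)r$. Also, $q(1)=\frac14$ and $q'(1)=\frac14(\pi^2/8-1)$. Therefore
$$U(r)=\frac1\pi\left(\frac{q(1)}{\sqrt{1-r^2}}-\int_r^1\frac{q'(t)\,dt}{\sqrt{t^2-r^2}}\right)\geq\frac{q(1)-q'(1)}{\pi\sqrt{1-r^2}}>0.$$
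Abel's inversion formula gives $2\int_r^1U(t)\,t\,(t^2-r^2)^{-1/2}\,dt=q(r)$. So the radial density $U$ on the unit ball of $\R^4$ projects to $q$, and hence to $K$. This proves the claim.

Now let $\mu$ be any competitor, dilated so that $M_\beta(\mu)=M_\beta(L)=M_\beta(\mu_*)$. For a unit vector $\theta$, let $\mu_\theta$ be the image of $\mu$ under $x\mapsto x\cdot\theta$. Then $\widehat{\mu_\theta}(t)=\widehat\mu(t\theta)$, so Proposition~\ref{prop:line} applies to $\mu_\theta$. With $\gamma=\int|\theta_1|^\alpha\,d\sigma_d(\theta)$, we get
$$\gamma\,m_\alpha(\mu)=\int m_\alpha(\mu_\theta)\,d\sigma_d(\theta)\geq m_\alpha(L)=\gamma\,m_\alpha(\mu_*).$$
Equality forces $\mu_\theta=L$ for almost every $\theta$, and then $\widehat\mu=\widehat{\mu_*}$ by continuity. The explicit constants follow because $\gamma=1/d$ when $\alpha=2$.
\end{proof}

\subsection{Kernels of arbitrary phase}\label{sec:signed}
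In this section $\phi$ and $c_n$ come from Lemma~\ref{lem:dual} with $\alpha=2$. We write
$$x_0=\frac2\pi,\qquad w(x)=x_0^2-x^2,\qquad I=[-x_0,x_0],\qquad V=\frac2{\pi^2},\qquad W=\int_Iwk.$$
By \eqref{eq:chain}, $V=\int wK=\sum\pi|c_n|/\xi_n^2$. Since $\int_Iw=\frac43x_0^3$ and $\int_Ix^2w=\frac4{15}x_0^5$, the bounds \eqref{eq:kbounds} give
\begin{equation}\label{eq:W}
0.16\leq W\leq0.18.
\end{equation}

We want to bound $\int w|u|$ from above. The idea is to modify $\phi$ so that it cancels the phase of $u$ on $I$ and is at most $|w|$ in modulus elsewhere.

\begin{lemma}\label{lem:phase}
Let $s$ be a measurable function on $I$ with $|s|=1$, and suppose that $\rho=W^{-1}\int_Iwks$ is real and nonnegative, so that $0\leq\rho\leq1$. Let $\chi=\sum\chi_ne^{i\xi_nx}$ be the extension to $\R$ of the function $w(s-\rho)\one_I\in L^2(-1,1)$, which is orthogonal to $k$. Then $\Phi=\rho\phi+\chi$ satisfies, almost everywhere,
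$$\Phi=ws\ \text{ on }I,\qquad|\Phi|\leq|w|\ \text{ outside }I.$$
\end{lemma}

\begin{proof}
We have $\Phi=ws$ on $I$ and $\Phi=\rho w$ on $[-1,1]\setminus I$. By reflection, it remains to consider $x>1$. The definition of $\rho$ gives
\begin{equation}\label{eq:rho}
\int_Iwk\,(1-\re s)=(1-\rho)W,\qquad\int_Iwk\,|s-\rho|^2=(1-\rho^2)W.
\end{equation}
Since $w/k\leq0.41/0.47$ on $I$, it follows from \eqref{eq:W} that
\begin{equation}\label{eq:chinorm}
\|\chi\|_{L^2(-1,1)}^2\leq0.16\,(1-\rho^2).
\end{equation}

\emph{The range $x\geq9/8$.} Write $x=y+2j$ with $|y|\leq1$ and an integer $j\geq1$. We have
$$|e^{2ij\xi_n}-1|\leq2j(\omega_n-|\xi_n|)\leq\frac{ja^2}{|\xi_n|}.$$
The Cauchy--Schwarz inequality, Proposition~\ref{prop:energy}, \eqref{eq:sum} and \eqref{eq:chinorm} now give
$$|\chi(x)-\chi(y)|\leq ja^2\Big(\sum\frac{\xi_n^2}{\omega_n^2}|\chi_n|^2\Big)^{1/2}\Big(\sum\frac{\omega_n^2}{\xi_n^4}\Big)^{1/2}\leq\frac{ja^2}2\|\chi\|_{L^2(-1,1)}\leq\frac j2\sqrt{1-\rho^2}.$$
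Therefore
$$|\Phi(x)|\leq\frac2\pi\rho+\frac j2\sqrt{1-\rho^2}+2\max\{w(y),0\}.$$
If $j\geq2$, this is at most $1.46+j/2<(2j-1)^2-0.41\leq|w(x)|$. If $j=1$, the first two terms add up to at most $\sqrt{4/\pi^2+1/4}<0.81$. This is enough, because $|w(x)|>0.85$ and
$$|w(x)|-2w(x-2)=x^2+2(x-2)^2-\frac{12}{\pi^2}\geq\frac83-\frac{12}{\pi^2}>0.81.$$

\emph{The range $x=1+t$ with $0<t<1/8$.} Let $f$ be either $\re\chi$ or $\im\chi$, and put $N=\int_Ik|f|$. Since $f$ vanishes on $[-1,1]\setminus I$, equation \eqref{eq:delay} becomes
$$f(1+t)=\int_Ik'(z-t)f(z)\,dz+\int_0^tk'(1+z-t)f(1+z)\,dz.$$
The function $z\mapsto(z+t)/(0.47+0.44z^2)$ increases on $[0,x_0]$. So for $z\in I$, \eqref{eq:kbounds} gives
$$\frac{|k'(z-t)|}{k(z)}\leq\frac{1.24(x_0+t)}{0.47+0.44x_0^2}\leq1.22+1.92t.$$
Hence
$$|f(1+t)|\leq(1.22+1.92t)N+1.24\int_0^t|f(1+z)|\,dz.$$
The function $Y(t)=2.2(0.59+2t)N$ satisfies the reverse inequality, because $1.24\int_0^tY\leq2tN$ for $t\leq1/8$. By Gronwall's inequality,
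$$|f(1+t)|\leq Y(t)\leq2.2N\,|w(1+t)|.$$
For $f=\re\chi$, we have $N\leq2(1-\rho)W$ by \eqref{eq:rho} and the bound $|\re s-\rho|\leq(1-\re s)+(1-\rho)$. For $f=\im\chi$, we have $N\leq W\sqrt{1-\rho^2}$ by \eqref{eq:rho} and the Cauchy--Schwarz inequality. Finally, $2.2W\leq0.4$, and $\phi(x)$ is real with $|\phi(x)|\leq|w(x)|$ by \eqref{eq:alpha2}. Thus
$$\frac{|\Phi(x)|^2}{w(x)^2}\leq\big(1-0.2(1-\rho)\big)^2+0.16(1-\rho^2)\leq1-0.2(1-\rho^2)+0.16(1-\rho^2)\leq1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:Kfacts}, equality holds for $K$. Given a competitor $u$, normalize it so that $m_0(u)=1$ and $M_2(u)=\pi$. Then $\widehat u\in L^1$, so $u$ is bounded and continuous. The desired inequality $m_2(u)\geq2/\pi^2$ is equivalent to
$$\int w|u|\leq V.$$
Choose $s$ with $|s|=1$ and $su=|u|$. After multiplying $u$ and $s$ by reciprocal unimodular constants, we may assume that $\int_Iwks\geq0$. Lemma~\ref{lem:phase} gives $w|u|\leq\re(\Phi u)$ almost everywhere, so
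\begin{equation}\label{eq:pair}
\int w|u|\leq\re\sum(\rho c_n+\chi_n)\,\widehat u(-\xi_n)\leq\sum\frac\pi{\xi_n^2}\,|\rho c_n+\chi_n|.
\end{equation}
The termwise integration is justified by \eqref{eq:ingham} and the estimate
$$\sum_{j\in\Z}\|u\|_{L^2(j,j+1)}\leq\|u\|_{L^\infty}^{1/2}\sum_{j\in\Z}\|u\|_{L^1(j,j+1)}^{1/2}<\infty,$$
where the last sum converges by the Cauchy--Schwarz inequality because $m_2(u)<\infty$.

The inequality of arithmetic and geometric means gives
$$|\rho c_n+\chi_n|\leq\frac{c_n^2+|\rho c_n+\chi_n|^2}{2|c_n|}=\frac{1+\rho^2}2|c_n|+\rho\sgn(c_n)\re\chi_n+\frac{|\chi_n|^2}{2|c_n|}.$$
We insert this in \eqref{eq:pair}. By \eqref{eq:Kfacts} and \eqref{eq:alpha2},
$$\frac{\pi\sgn(c_n)}{\xi_n^2}=\widehat K(-\xi_n),\qquad\frac\pi{2|c_n|\xi_n^2}=\frac{\pi^2}8\Big(1-\frac1{4n^2}\Big).$$
The second expression is a constant multiple of the weight in Proposition~\ref{prop:energy}. Therefore
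$$\int w|u|\leq\frac{1+\rho^2}2V+\rho\int_IwK(\re s-\rho)+\frac{\pi^2}{16}\int_Iw^2|s-\rho|^2.$$
Put $\tau=1-\re s\geq0$, so that $|s-\rho|^2=(1-\rho)^2+2\rho\tau$. The last bound becomes
$$\int w|u|-V\leq-\frac{1-\rho^2}2V+\rho(1-\rho)\int_IwK+\frac{\pi^2}{16}(1-\rho)^2\int_Iw^2-\rho\int_Iw\tau\Big(K-\frac{\pi^2}8w\Big).$$
On $I$, the estimates \eqref{eq:kbounds} and \eqref{eq:Kbounds} give
$$\frac{\pi^2}8w+0.3k\leq0.644-1.07x^2\leq0.69(1-x^2)\leq K.$$
So by \eqref{eq:rho}, the last integral above is at least $0.3(1-\rho)W$. We conclude that
\begin{equation}\label{eq:final}
\int w|u|-V\leq\rho(1-\rho)\Big(\int_IwK-V-0.3W\Big)+(1-\rho)^2\Big(\frac{\pi^2}{16}\int_Iw^2-\frac V2\Big).
\end{equation}
Both coefficients are negative. For the first, $0.3W\geq0.048$, whereas \eqref{eq:Kbounds} gives
$$\int_IwK-V=2\int_{x_0}^1(x^2-x_0^2)K\,dx\leq\frac\pi6(1+x_0)(1-x_0)^3<0.042.$$
The second equals $32/(15\pi^3)-1/\pi^2<0$. This proves the inequality.

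Suppose that equality holds. Then \eqref{eq:final} forces $\rho=1$, so $\chi=0$ by \eqref{eq:chinorm}, and $\Phi=\phi$. Since $|\phi|<|w|$ outside $[-1,1]$, equality in \eqref{eq:pair} implies that $u$ vanishes there and that $\widehat u(\xi_n)=\widehat K(\xi_n)$ for all $n$. By Proposition~\ref{prop:energy}, $u-K$ is a multiple of $k$. But $u-K$ is continuous and $k$ jumps at $\pm1$, so $u=K$.
\end{proof}

\subsection{The triangle function}\label{sec:triangle}
Here the relevant frequencies are the multiples of $\pi$, so periodization can take the place of Lemma~\ref{lem:phase}.

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
The triangle $T(x)=\max\{1-|x|,0\}$ has $\widehat T(\xi)=4\xi^{-2}\sin^2(\xi/2)$ and $m_2(T)=1/6$, so it gives equality. Normalize a competitor so that $m_0(u)=1$ and $M_2(u)=4$. Again $u$ is continuous. In this proof let $w(x)=1-3x^2$. We must show that $\int w|u|\leq1/2$.

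Let $U(x)=\sum_{j\in\Z}u(x+2j)$. For $|x|<1$ and $j\neq0$, we have $w(x+2j)<-|w(x)|$. Together with $\big||U(x)|-|u(x)|\big|\leq\sum_{j\neq0}|u(x+2j)|$, this gives
\begin{equation}\label{eq:periodize}
\int_\R w|u|\leq\int_{-1}^1w|U|,
\end{equation}
with strict inequality unless $u$ vanishes outside $[-1,1]$.

For $n\neq0$, the Fourier coefficient $\frac12\widehat u(\pi n)$ of $U$ lies in $[0,2/(\pi n)^2]$. The corresponding coefficient of $T$ is the right endpoint of this interval for odd $n$ and the left endpoint for even $n$. Let $x_1=1/\sqrt3$ and $p(x)=x_1-|x|$. On $[-1,1]$ we can then write
$$U=p+b+E,\qquad b\in\R,\qquad E=\sum_{n\neq0}(-1)^ne_ne^{i\pi nx},\qquad0\leq e_n\leq\frac2{(\pi n)^2}.$$
We have $\int_{-1}^1w=0$ and $\int_{-1}^1we^{i\pi nx}\,dx=12(-1)^{n+1}/(\pi n)^2$ for $n\neq0$. Therefore
\begin{equation}\label{eq:deficit}
\int_{-1}^1w\re U=\frac12-\sum_{n\neq0}\frac{12e_n}{(\pi n)^2}\leq\frac12-6\sum_{n\neq0}e_n^2=\frac12-3\int_{-1}^1|E|^2.
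\end{equation}

Observe that $w=\gamma p$, where $0<\gamma(x)=3(x_1+|x|)<5$. With $b_-=\max\{-b,0\}$, we claim that
\begin{equation}\label{eq:pointwise}
w\,(|U|-\re U)\leq\frac52|E|^2+2b_-w.
\end{equation}
We use the elementary inequality $|r+E|-\re(r+E)\leq|E|^2/(2r)$, valid for $r>0$. Where $p>0$, it gives $|U|-\re U\leq|E|^2/(2p)+2b_-$, which implies \eqref{eq:pointwise}. Where $p\leq0$, the claim is trivial if $b\geq0$. If $b<0$, we use $|U|-\re U\geq-2\re U$ to get
$$w\,(|U|-\re U)\leq2b_-w+2\gamma|p|\big(\re E-|p|\big)\leq2b_-w+\frac\gamma2|E|^2.$$
This proves the claim.

Integrating \eqref{eq:pointwise} and combining it with \eqref{eq:periodize} and \eqref{eq:deficit}, we find that
$$\int w|u|\leq\frac12-\frac12\int_{-1}^1|E|^2.$$
If $\int w|u|=1/2$, then $E=0$ and $u$ vanishes outside $[-1,1]$. So $u-T$ is constant on $(-1,1)$, and continuity gives $u=T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
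The two operator norms are the suprema of $|2\sin(\xi/2)|^\beta|\widehat u(\xi)|$ for $\beta=1$ and $\beta=2$. The step function $\sum u(\ell)\one_{[-1/2,1/2]}(x-\ell)$ is a probability density with variance $v+1/12$, and its $M_1$ is the first norm. We translate it to have mean zero and apply Theorem~\ref{thm:gradient}. If $\widehat u\geq0$, then $u$ is even, and $\sum u(\ell)T(x-\ell)$ is a probability density with nonnegative Fourier transform and second moment $v+1/6$. Its $M_2$ is the second norm, so we apply Theorem~\ref{thm:triangle}. Equality holds exactly when the first density is a box or, respectively, the second is a triangle. This gives the stated kernels.
\end{proof}

\subsection{Kernels that beat the box}\label{sec:counter}
For part (i), we round off the edges of the box and use the room gained in the Fourier constraint to insert a narrow negative spike. At scale $1/N$, the rounding changes the moment only by $\mathcal O(N^{-2})$, whereas the spike increases the $L^1$-norm by a multiple of $N^{-1}$.

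\begin{proof}[Proof of Theorem~\ref{thm:counter}]
(i) Fix real even functions $\theta,\zeta\in C_c^\infty(-1,1)$ with $\theta\geq0$, $\int\theta=1$, $\zeta(0)=1$ and $\int\zeta=0$. Then $|\eta\widehat\zeta(\eta)|\lesssim\min\{\eta^2,|\eta|^{-1}\}$. So there are constants $c,C>0$ such that
$$1-|\widehat\theta(\eta)|\geq c\min\{1,\eta^2\},\qquad\sum_{j\geq0}\big|2^{-j}\eta\,\widehat\zeta(2^{-j}\eta)\big|\leq C\min\{1,\eta^2\}.$$
Choose an integer $L>C/c$ and set $S(x)=(c/C)\sum_{j=0}^L\zeta(2^jx)$. Then
$$\int S=0,\qquad S(0)>1,\qquad|\widehat\theta(\eta)|+|\eta\widehat S(\eta)|\leq1.$$
For $N\geq2$, put $\theta_N(x)=N\theta(Nx)$ and $u_N(x)=(B*\theta_N)(x)-S(Nx)$. These functions tend to $B$ in $L^1$. We have
$$|\xi\,\widehat{u_N}(\xi)|=\big|\sin(\xi)\,\widehat\theta(\xi/N)-(\xi/N)\,\widehat S(\xi/N)\big|\leq1=M_1(B).$$
Since $B*\theta_N=1/2$ on the support of $S(N\cdot)$, and since $\int u_N=1$,
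$$m_0(u_N)=1+\frac2N\int\max\{S-1/2,0\}\,dx.$$
The last integral is positive. The function $y\mapsto\int|x+y|^\alpha B(x)\,dx$ is even and smooth near $0$, so
$$m_\alpha(u_N)\leq m_\alpha(B)+\mathcal O(N^{-2})+\mathcal O(N^{-1-\alpha})=m_\alpha(B)+o(1/N).$$
Hence $Q_{\alpha,1}(u_N)<Q_{\alpha,1}(B)$ for all large $N$.

(ii) Let $\eta=(n-\frac12)\pi$ and $v(x)=\cos(\eta x)\one_{[-1,1]}(x)$. Then
$$b:=\int(1-|x|^\alpha)v(x)\,dx=2\alpha\,\eta^{-1-\alpha}\int_0^\eta t^{\alpha-1}\sin t\,dt.$$
As $n\to\infty$, the last integral tends to $\Gamma(\alpha)\sin(\pi\alpha/2)>0$. (For $1\leq\alpha<2$, integrate by parts and use $\cos\eta=0$.) So we can fix an even $n$ for which $b>0$. For small $\varepsilon>0$, the function $u=B+\varepsilon v$ is nonnegative, and
$$\xi\,\widehat u(\xi)=\sin\xi+\varepsilon\,\frac{2\eta\xi}{\xi^2-\eta^2}\cos\xi.$$
At $\xi=\eta$ the two terms equal $-1$ and $\varepsilon\eta$. So on a fixed neighborhood of $\pm\eta$ they have opposite signs, and their sum has modulus at most $1$ when $\varepsilon$ is small. Outside this neighborhood the fraction is bounded, so the sum has modulus at most $1+\mathcal O(\varepsilon^2)$. Using $m_\alpha(B)=1/(\alpha+1)$, we obtain
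$$\log Q_{\alpha,1}(u)\leq\log Q_{\alpha,1}(B)-\frac{\alpha+1}\alpha\,b\,\varepsilon+\mathcal O(\varepsilon^2).$$
For small $\varepsilon$, the density $u/m_0(u)$ has the required property.
\end{proof}

\end{document}
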